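\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\VK}{V(\mathit{Kl})}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\NN^\NN}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\some}[1]{\exists #1 \,.\,}
\newcommand{\all}[1]{\forall #1 \,.\,}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}

\begin{document}

\title[Every metric space is separable in sheaves over realizability]
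{Every metric space is separable in sheaves over number realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Bauer and Swan proved that each metric space in the function realizability topos is
  separable. Their theorem is a schema, and its extension to families of spaces is false
  in that topos. We construct a model of intuitionistic set theory $\IZF$ in which ``every
  metric space is separable'' and ``every set with decidable equality is countable'' hold
  as single sentences. In fact, every set in the model has a countable subset which is
  dense in all regular topologies on it. The model validates Dependent choice, Brouwer's
  continuity principle and Bar induction. The result is sharp in two respects: either
  sentence refutes both Markov's principle and Function choice, and ``regular'' cannot be
  replaced by ``Hausdorff''.
\end{abstract}

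\maketitle

May a constructive mathematician assume, as an axiom, that all metric spaces are
separable? Bauer and Swan~\cite[Thms.~2.4 and~2.5]{BS} showed that no counterexample can
be constructed: each metric space in the function realizability topos is separable, and
each object with decidable equality is countable. This does not make the axiom available,
because an axiom also applies to spaces which depend on parameters. As they point out,
their topos refutes even the statement that all subsets of~$\NN$ are
countable~\cite[Cor.~2.7]{BS}. An earlier theorem of McCarty~\cite{McC86} does allow
parameters, but its conclusion is that under number realizability every metric space is
\emph{sub}countable, and there non-separable spaces exist.

We answer the question affirmatively, for full intuitionistic Zermelo--Fraenkel set theory
$\IZF$ and for all regular topological spaces. Bauer and Swan list five principles that
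are compatible with their schema: Dependent choice, Function choice, Markov's principle,
and Brouwer's continuity and fan principles. The axiom contradicts the second and the
third, and our model validates the other three. To our knowledge, the consistency of the
axiom was not previously known even without additional principles.

The model consists of sheaves on a category of locales and open maps, formed inside
McCarty's realizability model. The use of such large sites to interpret intuitionistic
analysis goes back to Fourman~\cite{Fou82,Fou84} and to van der Hoeven and
Moerdijk~\cite{HM}. Models of analysis with Kripke's schema, which our axiom implies, were
given by Moschovakis~\cite{Mos} and, with the full continuity principle, by
Krol'~\cite{Krol}. The main new step is Proposition~\ref{prop:network}, where the
uniformity of realizability is used to control arbitrary sheaves.

\section{Number realizability}

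We take $\IZF$ to be formulated with Collection. As in~\cite{BS}, a set $X$ is
\emph{countable} when $X + 1$ is a surjective image of~$\NN$. Tuples, finite sequences and
finite sets of numbers are identified with numbers by computable bijections. A set
$S \subseteq \NN$ is \emph{stable} when $\lnot\lnot (n \in S)$ implies $n \in S$. A set
$Z$ is \emph{uniform} when for every total relation $R \subseteq Z \times \NN$ there is
$n$ such that $R(z,n)$ for all $z \in Z$.

Let $\VK$ be McCarty's realizability model of $\IZF$, formed in $\mathsf{ZFC}$,
see~\cite{McC84,Rat}. Its elements are sets of pairs $(e,b)$ with $e \in \NN$ and
$b \in \VK$. Realizers of unbounded quantifiers carry no information about the quantified
variable. Up to a computable translation, a realizer of $\all{x \in a} \phi(x)$ is an
index which takes $e$ to a realizer of $\phi(b)$ whenever $(e,b) \in a$, and a realizer of
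$\some{x \in a} \phi(x)$ is a pair $(e,r)$ such that $r$ realizes $\phi(b)$ for some $b$
with $(e,b) \in a$. The natural numbers are represented by
$\set{(n, \bar n) \such n \in \NN}$, where $\bar n = \set{(m, \bar m) \such m < n}$. The
following properties of realizability are familiar, but we verify them in the exact form
that we need.

\begin{prop}
  \label{prop:principles}
  The following hold in $\VK$, for formulas $\phi$ with arbitrary parameters.
  \begin{enumerate}
  \item \emph{Dependent choice.}
  \item \emph{Uniformity:} every power set is uniform.
  \item \emph{Decomposition:} every set is the union of a sequence of subsets, each of
    which is uniform if it is inhabited.
  \item \emph{Subcountable choice:} if $A \subseteq \NN$ and
    $\all{n \in A} \some{x} \phi(n,x)$, then there are a stable set $S$ with
    $A = \set{n \such \some{k} (n,k) \in S}$ and a function $f$ on $S$ such that
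    $\phi(n, f(n,k))$ for all $(n,k) \in S$.
  \item \emph{Extended Church's thesis:} if $S$ is stable and
    $\all{n \in S} \some{m \in \NN} \phi(n,m)$, then there is a partial computable $h$
    such that, for all $n \in S$, $h(n)$ is defined and $\phi(n,h(n))$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We write $\langle a, b \rangle$ for the ordered pair formed in $\VK$.
  \begin{enumerate}
  \item See~\cite{McC84,Rat}.

  \item A realizer of $\all{x} \some{n \in \NN} R(x \cap T, n)$ provides a number $n$
    which does not depend on~$x$. Hence the power set of $T$ is uniform.

  \item Given $a \in \VK$, let $a_j = \set{(0,b) \such (j,b) \in a}$. Then
    $\set{(j, \langle \bar\jmath, a_j \rangle) \such j \in \NN}$ is realized to be a
    sequence of sets with union~$a$, by realizers that do not depend on~$a$. If $a_j$ is
    realized to be inhabited, then it is non-empty. So a realizer of
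    $\all{z \in a_j} \some{n \in \NN} R(z,n)$ is defined at~$0$, and its value provides a
    number $n$ and one realizer of $R(b, \bar n)$ for all $(0,b) \in a_j$.

  \item Let $K$ be the set of pairs $(n,k)$ such that $k$ realizes $\bar n \in A$. From a
    realizer of the hypothesis and $m = (n,k) \in K$ we compute a realizer of
    $\phi(\bar n, x_m)$ for some $x_m \in \VK$, which we select by external choice. Put
    \[
      S = \set{(m, \bar m) \such m \in K}, \qquad
      f = \set{(m, \langle \bar m, x_m \rangle) \such m \in K}.
    \]
    If $\lnot\lnot (\bar m \in S)$ is realized then $m \in K$, and a realizer of
    $\bar m \in S$ can be computed from~$m$. Thus $S$ is stable. Its projection is $A$
    because the second component of $(n,k) \in K$ is a realizer of $\bar n \in A$, and the
    required property of $f$ is realized by the above computation.

  \item Apply the realizer of stability to $n$ and to~$0$. Whenever $\bar n \in S$ is
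    realizable, this yields one of its realizers. Passing it to the realizer of the
    hypothesis, we compute from $n$ alone a number $h(n)$ and a realizer of
    $\phi(\bar n, \overline{h(n)})$. \qedhere
  \end{enumerate}
\end{proof}

From now on our ambient theory is $\IZF$ with these five principles. Let $W_e$ be the
$e$-th computably enumerable set. The $e$-th \emph{enumeration operator} takes
$S \subseteq \NN$ to
\[
  \Phi_e(S) = \set{m \such \text{$(m,F) \in W_e$ for some finite $F \subseteq S$}}.
\]
A set \emph{reduces to} $S$ when it equals $\Phi_e(S)$ for some~$e$. We write
$S \oplus S'$ for the disjoint union of $S$ and $S'$, which is stable if they both are.

\section{Sheaves on presented locales}

We use basic constructive locale theory, for which see~\cite[Ch.~V]{JT}
and~\cite[C1, C3.1]{Ele}. The frame of a locale $L$ is $\OO(L)$, and we identify its
elements with open sublocales. A map $f : M \to L$ is \emph{open} when $f^*$ has a left
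adjoint $\exists_f$ satisfying the Frobenius law
$\exists_f(V \land f^*U) = \exists_f V \land U$. Its image is then $\im f = \exists_f 1$,
and $f$ is a surjection precisely when $\im f = 1$. Open maps are closed under composition
and pullback, and their images commute with pullback. A locale is \emph{overt} when its
map to the one-point locale is open.

Consider generators $\gamma_0, \gamma_1, \ldots$, and for finite $a \subseteq \NN$ let
$[a] = \bigwedge_{k \in a} \gamma_k$. A \emph{presentation} is a family of relations
\[
  [a_i] \leq \bigvee_{b \in C_i} [b] \qquad (i \in I),
\]
where $I \subseteq \NN$, each $a_i$ is a finite set, and each $C_i$ is a set of finite
sets. We stress that $I$ and the \emph{right-hand sides} $C_i$ need not be countable. A
\emph{presented locale} is a presentation together with the locale it presents. Its
\emph{basic opens} $[a]$ form a base.

Call a set $G$ of finite sets \emph{saturated} when it is closed under finite supersets,
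and contains $a$ whenever there is $i \in I$ such that $a_i \subseteq a$ and
$a \cup b \in G$ for all $b \in C_i$. The presented frame is the lattice of saturated
sets, with $[a]$ the least one containing~$a$, see~\cite[II.2.11]{Stone}. In particular,
if $G$ is saturated and $\bigvee_{a \in G} [a] = 1$, then $\emptyset \in G$.

The \emph{cylinder} of a locale map $t : H \to P$ is the locale $\Cyl(t)$ whose frame is
\[
  \set{(V,O) \in \OO(P) \times \OO(H) \such t^*V \leq O},
\]
with joins and finite meets taken componentwise. There are an open embedding
$o : H \to \Cyl(t)$ and a map $r : \Cyl(t) \to P$, given by $o^*(V,O) = O$ and
$r^*V = (V, t^*V)$, and they satisfy $r o = t$.

\begin{prop}
  \label{prop:closure}
  The following constructions take presented locales to presented locales:
  \begin{enumerate}
  \item sublocales defined by a sequence of inequalities between opens, finite products,
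    products of sequences, pullbacks, and limits of towers;
  \item coproducts indexed by a subset of~$\NN$;
  \item cylinders.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) An inequality $U \leq V$ amounts to the relations
  $[a] \leq \bigvee \set{[b] \such [b] \leq V}$, one for each $a$ with $[a] \leq U$.
  Products are presented by disjoint unions of presentations. The remaining limits are
  obtained from products by imposing a sequence of equations between inverse images of
  generators.

  (2) For $\coprod_{j \in S} L_j$ take generators $w_j$ and $\gamma_{j,k}$ with
  $j, k \in \NN$. The relations are $1 \leq \bigvee_{j \in S} w_j$,
  $w_j \land w_{j'} \leq 0$ for $j \neq j'$, $\gamma_{j,k} \leq w_j$, and, for $j \in S$,
  the relations of $L_j$ in the generators $\gamma_{j,k}$, with $w_j$ added as a conjunct
  on the left. The $w_j$ with $j \in S$ form a disjoint cover, and setting $w_j = 1$
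  leaves a presentation of~$L_j$.

  (3) Take the generators $\gamma_k$ of $P$, the generators $\delta_k$ of $H$, and one
  more generator~$w$. Impose the relations of $P$, the relations of $H$ with $w$ added on
  the left, $\delta_k \leq w$, and $w \land \gamma_k = w \land t^*\gamma_k$, where
  $t^*\gamma_k$ is written as the join of the basic opens of $H$ below it. Let $A$ be the
  frame so presented. The relations provide homomorphisms $\mu : \OO(P) \to A$ and
  $\nu : \OO(H) \to {\downarrow} w$ with $w \land \mu V = \nu t^* V$. By this equation
  $(V,O) \mapsto \mu V \lor \nu O$ is a frame homomorphism. Its inverse is given by
  $\gamma_k \mapsto (\gamma_k, t^*\gamma_k)$, $\delta_k \mapsto (0,\delta_k)$ and
  $w \mapsto (0,1)$.
\end{proof}

The \emph{Baire locale} $\LB$ has generators $g_{i,n}$, read as ``the $i$-th term is
$n$'', and relations $1 \leq \bigvee_n g_{i,n}$ and $g_{i,n} \land g_{i,m} \leq 0$ for
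$n \neq m$. For a finite sequence $u$ we put $\LB_u = \bigwedge_{i < |u|} g_{i,u_i}$. We
need two known sources of open surjections, the enumeration locales of Joyal and
Tierney~\cite[V.3]{JT} and inverse limits~\cite{Moe}.

\begin{prop}
  \label{prop:surjections}
  Let $L$ be a locale.
  \begin{enumerate}
  \item The projection $L \times \LB \to L$ is an open surjection. The families $(Q_u)_u$
    in $\OO(L)$ which satisfy $Q_u = \bigwedge_k Q_{uk}$ correspond bijectively to the
    opens of $L \times \LB$, by $(Q_u)_u \mapsto \bigvee_u Q_u \times \LB_u$.
  \item Let $(U_n)_n$ be a sequence in $\OO(L)$ with $U_0 = 1$, and let
    $E \subseteq L \times \LB$ be defined by the equations $U_n = \bigvee_i g_{i,n}$. Then
    $E \to L$ is an open surjection.
  \item If $L_0 \leftarrow L_1 \leftarrow \cdots$ are open surjections, then so are the
    projections $\pi_n$ from the limit~$L_\infty$.
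  \end{enumerate}
\end{prop}

\begin{proof}
  Locales over $L$ correspond to locales in $\Sh(L)$, compatibly with open surjections.
  Argue in $\Sh(L)$ and let $A \subseteq \NN$ be inhabited. The opens of the locale of
  sequences in $A$ are the sets $Q \subseteq A^*$ of finite sequences such that
  $u \in Q \liff \all{k \in A} uk \in Q$. The opens of the locale of surjections
  $\NN \to A$ satisfy a further condition: if $k \in A$ and $Q$ contains all extensions of
  $u$ in which $k$ occurs, then $u \in Q$. Each of these closure conditions has an
  inhabited set of premises, so for a truth value $p$ the set $\set{u \such p}$ is an open
  of either locale. The map $p \mapsto \set{u \such p}$ is thus the inverse image of the
  map to the point. It is injective, and $Q \mapsto (\some{u} u \in Q)$ is a left adjoint
  satisfying the Frobenius law. Taking $A = \NN$ gives~(1). For~(2) let $A$ be the
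  subsheaf of $\NN$ in which $n \in A$ has truth value $U_n$. Then $E$ classifies
  surjections $\NN \to A$ over~$L$.

  For~(3), recall that filtered colimits of frames are computed as in suplattices, so
  $\OO(L_\infty)$ is the suplattice colimit of the $\OO(L_m)$. For $m \geq n$ let
  $\exists_{m,n} : \OO(L_m) \to \OO(L_n)$ be the direct image. These maps form a cocone
  because $\exists_p p^* = \id$ for an open surjection~$p$. They induce a join-preserving
  $\exists : \OO(L_\infty) \to \OO(L_n)$. The laws $V \leq \pi_n^* \exists V$,
  $\exists \pi_n^* U = U$ and $\exists (V \land \pi_n^* U) = \exists V \land U$ hold when
  $V$ has the form $\pi_m^* V'$, and every $V$ is a join of such opens.
\end{proof}

An \emph{oracle} for a presented locale is a stable set to which each of its right-hand
sides reduces. The next proposition lets us describe subcovers by numbers, and so exposes
them to uniformity arguments. It is an effective counterpart of Aczel's theorem that
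inductively generated covers are set-presented~\cite{Acz}. We say that a set $R$ of pairs
$(a,n)$ \emph{covers} when $\bigvee_{(a,n) \in R} [a] = 1$.

\begin{prop}
  \label{prop:subcover}
  If $S$ is an oracle for a presented locale and $R$ covers it, then there is $e$ such
  that $\Phi_e(S) \subseteq R$ and $\Phi_e(S)$ covers.
\end{prop}

\begin{proof}
  Say that $e$ \emph{works for} $a$ when $\Phi_e(S) \subseteq R$ and
  $[a] \leq \bigvee_{(a',n) \in \Phi_e(S)} [a']$. Let $G$ consist of those $a$ for which
  some $e$ works. If $(a,n) \in R$ then $a \in G$, as witnessed by the operator with
  constant value $\set{(a,n)}$. It therefore suffices to show that $G$ is saturated, for
  then $\emptyset \in G$.

  Closure under supersets is clear. Suppose $i \in I$, $a_i \subseteq a$, and
  $a \cup b \in G$ for all $b \in C_i$. Take $d$ with $C_i = \Phi_d(S)$, and let $W_{d,s}$
  be the part of $W_d$ enumerated in $s$ steps. The set
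  \[
    S' = \set{(b,F,s) \such (b,F) \in W_{d,s} \land F \subseteq S}
  \]
  is stable. By Extended Church's thesis there is a partial computable $h$ such that
  $h(b,F,s)$ is defined and works for $a \cup b$ whenever $(b,F,s) \in S'$. Let $W_e$
  consist of the pairs $(m, F \cup F')$ for which there are $b$ and $s$ such that
  $(b,F) \in W_{d,s}$, $h(b,F,s)$ is defined, and $(m,F') \in W_{h(b,F,s)}$. Then
  \[
    \Phi_e(S) = \bigcup_{(b,F,s) \in S'} \Phi_{h(b,F,s)}(S).
  \]
  Since $[a] \leq \bigvee_{b \in C_i} [a \cup b]$, the index $e$ works for~$a$.
\end{proof}

An oracle for a \emph{map} $p : M \to L$ of presented locales is an oracle for $M$ to
which each of the sets $\set{a \such [a] \leq p^*\gamma_k}$ reduces as well. Every
presented locale and every map has an oracle: the sets in question are sections of a
single subset of $\NN$, which by Subcountable choice is the projection of a stable set.

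We always present the pullback $M \times_L K$ of $p : M \to L$ and $f : K \to L$ as
follows. We take the generators and relations of $M$ and of $K$, so that the basic opens
are the rectangles $[a] \times [b]$. For each $k$ and each $a$ with
$[a] \leq p^*\gamma_k$ we add the relation
$[a] \leq \bigvee \set{[b] \such [b] \leq f^*\gamma_k}$, and likewise with $p$ and $f$
exchanged. Thus, if $S$ and $S'$ are oracles for $p$ and $f$, then $S \oplus S'$ is an
oracle for $M \times_L K$.

We can now define the model. Let $\CC$ be the small category whose objects, called
\emph{stages}, are the overt presented locales, and whose morphisms, called \emph{arrows},
are the open maps. A sieve on $L$ is covering when the images of its members have
join~$1$. This is a Grothendieck topology. Indeed, the pullback of two arrows, formed in
locales, is a stage, its projections are arrows, and images commute with pullback, which
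gives stability. Transitivity holds because direct images preserve joins.

Sheaves on a small site carry an interpretation of $\IZF$, see~\cite{Fou80}, and this
remains so when the ambient theory is $\IZF$, see~\cite{BM}. We write $\EE$ for the model
obtained from $\CC$, and $\Vdash$ for its Kripke--Joyal forcing relation. The members of a
set at stage $L$ form a sheaf on $\CC/L$, the natural numbers form the constant sheaf, and
products, power sets and function sets agree with those of sheaves. Hence, for a
higher-order statement $\phi(X)$ about $X$ and $\NN$, the \emph{sentence}
$\all{X} \phi(X)$ holds in $\EE$ provided that $L \Vdash \phi(X)$ for every stage $L$ and
every sheaf $X$ on $\CC/L$. The model is non-trivial because the empty sieve does not
cover the one-point locale. We write $x \cdot f$ for the restriction of $x$ along an
arrow~$f$, and omit it when no confusion can arise.

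\begin{prop}
  \label{prop:truth}
  For every formula $\phi$ with parameters at stage $L$ there is a unique
  $\tv{\phi} \in \OO(L)$ such that, for all arrows $f : M \to L$, we have
  $M \Vdash \phi \cdot f$ if and only if $f^*\tv{\phi} = 1$. Moreover,
  $\tv{\phi \cdot f} = f^*\tv{\phi}$, and the connectives and the quantifiers over $\NN$
  are computed in the complete Heyting algebra $\OO(L)$.
\end{prop}

\begin{proof}
  It suffices to show that $U \mapsto \set{f \such f^*U = 1}$ is an order isomorphism,
  evidently natural in $L$, from $\OO(L)$ to the closed sieves on~$L$. The sieve is closed
  because $f^*U = 1$ is equivalent to $\im f \leq U$. It contains the inclusion of $U$, so
  the map reflects the order. Given a closed sieve $R$, let $U = \bigvee_{g \in R} \im g$.
  Every $g \in R$ satisfies $g^*U = 1$. Conversely, if $f^*U = 1$ then the pullbacks of
  the members of $R$ along $f$ cover the domain of $f$, and so $f \in R$.
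\end{proof}

It follows that a subset of $\NN$ at stage $L$ is the same as a sequence in $\OO(L)$. An
element $\alpha$ of $\BB$ at stage $L$ is the same as a locale map $\alpha : L \to \LB$,
not necessarily open, with $\alpha^* g_{i,n} = \tv{\alpha(i) = n}$.

\section{Choice and continuity in the sheaf model}

\begin{prop}
  \label{prop:kripke}
  In $\EE$ every subset of $\NN$ is countable.
\end{prop}

\begin{proof}
  Given $A \subseteq \NN$ at stage $L$, put $U_0 = 1$ and $U_{n+1} = \tv{n \in A}$. The
  locale $E$ of Proposition~\ref{prop:surjections}(2) is a stage, and $E \to L$ is a
  cover. The projection $E \to \LB$ is a sequence whose range is forced by $E$ to be
  $\set{0} \cup \set{n+1 \such n \in A}$.
\end{proof}

\begin{lem}
  \label{lem:witness}
  If $L \Vdash \some{x \in X} \phi(x)$, then there are a surjective arrow $M \to L$ and
  $x \in X(M)$ such that $M \Vdash \phi(x)$.
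\end{lem}

\begin{proof}
  Let $A$ consist of those $a$ for which there are an arrow $g : M \to L$ with image $[a]$
  and $x \in X(M)$ with $M \Vdash \phi(x)$. If an arrow $g$ carries a witness and
  $[a] \leq \im g$, then the restriction of $g$ to $g^*[a]$ shows that $a \in A$. Hence
  $\bigvee_{a \in A} [a] = 1$. By Subcountable choice there is a family of arrows
  $g_m : M_m \to L$ with witnesses $x_m$, indexed by a subset of $\NN$, whose images
  cover~$L$. The coproduct $M$ of the $M_m$ is presented, and $M \to L$ is an open
  surjection. The $M_m$ cover $M$, any two indices are equal or different, and different
  summands are disjoint. Therefore the $x_m$ glue to the required $x \in X(M)$.
\end{proof}

\begin{prop}
  \label{prop:dc}
  The model $\EE$ validates Dependent choice, and hence Countable choice.
\end{prop}

\begin{proof}
  Suppose $L_0$ forces that $R$ is a total relation on $X$, and let $x_0 \in X(L_0)$.
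  Lemma~\ref{lem:witness} and Dependent choice in the ambient theory give a tower of
  surjective arrows $L_0 \leftarrow L_1 \leftarrow \cdots$ and elements $x_n \in X(L_n)$
  with $L_{n+1} \Vdash R(x_n, x_{n+1})$. By Propositions~\ref{prop:closure}
  and~\ref{prop:surjections}(3) the limit $L_\infty$ is a stage and the projections
  $\pi_n$ are surjective arrows. The elements $x_n \cdot \pi_n$ form the desired sequence
  at the stage $L_\infty$, which covers~$L_0$.
\end{proof}

By \emph{Bar induction} we mean the monotone form: if $Q \subseteq \NN^*$ contains a
prefix of every $\alpha \in \BB$, and $u \in Q \liff \all{k} uk \in Q$ for all $u$, then
$Q$ contains the empty sequence. It implies the fan principle~\cite[Ch.~4]{TvD}.

\begin{prop}
  \label{prop:bar}
  The model $\EE$ validates Bar induction.
\end{prop}

\begin{proof}
  Suppose $L$ forces the hypotheses, and let $Q_u = \tv{u \in Q}$, so that
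  $Q_u = \bigwedge_k Q_{uk}$. The stage $L \times \LB$ forces that the projection to $\LB$
  has a prefix in $Q$, which says that $\bigvee_u Q_u \times \LB_u = 1$. By the bijection
  in Proposition~\ref{prop:surjections}(1), $Q_u = 1$ for all~$u$.
\end{proof}

Continuity is harder, because truth values are natural only with respect to open maps,
whereas the locale map induced by a pair of elements need not be open. The following lemma
overcomes the difficulty. Given arrows $\pi_1 : P \to K_1$ and $\pi_2 : P \to K_2$, call a
locale map $t : H \to P$ \emph{admissible} when $H$ is a stage and both $\pi_1 t$ and
$\pi_2 t$ are open.

\begin{lem}
  \label{lem:key}
  Suppose that to each admissible $t : H \to P$ there is assigned a sequence of opens
  $U_n(t)$ covering $H$, in such a way that $U_n(tf) = f^*U_n(t)$ for all arrows $f$
  into~$H$. Then $P$ is covered by
  \[
    R = \set{(a,n) \such \text{$t^*[a] \leq U_n(t)$ for all admissible $t$}}.
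  \]
\end{lem}

\begin{proof}
  We first fix an admissible $t$ and show that
  $R(t) = \set{(a,n) \such t^*[a] \leq U_n(t)}$ covers~$P$. Factor $t = r o$ through
  $\Cyl(t)$. For $i = 1, 2$ the map $\pi_i r$ is open, since
  \[
    (V,O) \mapsto \exists_{\pi_i} V \lor \exists_{\pi_i t} O
  \]
  is left adjoint to its inverse image and satisfies the Frobenius law. So $\Cyl(t)$ is a
  stage and $r$ is admissible. Write $U_n(r) = (V_n, O_n)$. These opens cover the
  cylinder, hence the $V_n$ cover~$P$. Because $o$ is an arrow,
  \[
    t^*V_n \leq O_n = o^*U_n(r) = U_n(t).
  \]
  Thus $R(t)$ contains all $(a,n)$ with $[a] \leq V_n$, and so it covers.

  Now let $T$ be the set of admissible maps and $S$ an oracle for~$P$. For
  $\tau \subseteq T$ consider the family indexed by
  $\set{0 \such \text{$\tau$ is a singleton}} \subseteq \NN$ whose value is the unique
  element of~$\tau$. Let $t_\tau$ be the induced map from the coproduct of its domains
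  to~$P$. A map out of a coproduct is open when its components are, so $t_\tau$ is
  admissible. By the first paragraph and Proposition~\ref{prop:subcover}, for every
  $\tau \subseteq T$ there is $e$ such that $\Phi_e(S)$ covers and is contained in
  $R(t_\tau)$. By Uniformity one $e$ serves for all~$\tau$. When $\tau = \set{t}$, the
  maps $t_\tau$ and $t$ differ by an isomorphism, and so $R(t_\tau) = R(t)$. Therefore
  $\Phi_e(S) \subseteq \bigcap_{t \in T} R(t) = R$.
\end{proof}

\begin{prop}
  \label{prop:continuity}
  The model $\EE$ validates \emph{Brouwer's continuity principle:} every total relation
  $\phi \subseteq \BB \times \NN$ has a continuous choice map.
\end{prop}

\begin{proof}
  Suppose $L$ forces that $\phi$ is total. Let $P = L \times \LB$, with both $\pi_1$ and
  $\pi_2$ the projection to~$L$. An admissible map is a pair $t = (p,\beta)$ of an arrow
  $p : H \to L$ and a sequence $\beta$ at stage~$H$. Apply Lemma~\ref{lem:key} to
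  $U_n(t) = \tv{\phi(\beta,n)}$. We find that $P$ is covered by rectangles
  $V \times \LB_u$ for which there is $n$ with $t^*(V \times \LB_u) \leq U_n(t)$ for all
  admissible~$t$. Writing $\sqsubseteq$ for the prefix relation, we have for such $V$, $u$
  and $n$
  \[
    V \Vdash \all{\beta \in \BB} u \sqsubseteq \beta \lthen \phi(\beta,n).
  \]
  Given an arrow $p : M \to L$ and a sequence $\alpha$ at stage $M$, the inverse images
  $p^*V \land \tv{u \sqsubseteq \alpha}$ of these rectangles cover~$M$. So $L$ forces that
  for every $\alpha$ the set
  \[
    J = \set{(u,n) \such \all{\beta \in \BB} u \sqsubseteq \beta \lthen \phi(\beta,n)}
  \]
  contains a pair $(u,n)$ with $u \sqsubseteq \alpha$.

  We finish in~$\EE$. Enumerate $J$ by Proposition~\ref{prop:kripke}, and map $\alpha$ to
  the second component of the first listed pair $(u,n)$ with $u \sqsubseteq \alpha$. This
  is a choice map, and it is continuous because the search inspects finitely many terms
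  of~$\alpha$.
\end{proof}

\section{Metric spaces in the sheaf model}

By a \emph{network} for a set $X$ we mean a sequence $(X_j)_j$ of subsets of $X$ with the
following property: whenever $X$ is the union of a sequence $(U_n)_n$ of arbitrary
subsets, for every $x \in X$ there are $j$ and $n$ such that $x \in X_j \subseteq U_n$.

\begin{prop}
  \label{prop:network}
  In $\EE$ every set has a network.
\end{prop}

\begin{proof}
  Let $X$ be a sheaf on $\CC/L$. Let $Z$ be the set of all triples $z = (p_z, x_z, S_z)$,
  where $p_z : M_z \to L$ is an arrow, $x_z$ is a section of $X$ over $p_z$, and $S_z$ is
  an oracle for~$p_z$. By Decomposition, $Z = \bigcup_j Z_j$ with every inhabited $Z_j$
  uniform. For $j \in \NN$ and finite sets $F$ and $a$, let $X_{j,F,a}$ be the subsheaf of
  $X$ generated by the restrictions of $x_z$ to the basic open $[a]$ of $M_z$, for all
  $z \in Z_j$ with $F \subseteq S_z$. These subsheaves form a sequence of subsets of $X$
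  at stage~$L$. We show that $L$ forces it to be a network.

  Consider an arrow $f : K \to L$ and a sequence $(U_n)_n$ of subsets of $X$ at stage $K$
  such that $K \Vdash X = \bigcup_n U_n$. Fix an oracle $S$ for~$f$. For $z \in Z$ let
  $P_z = M_z \times_L K$, and define admissibility by its two projections. An admissible
  map $H \to P_z$ is then a pair $(k,h)$ of arrows $k : H \to M_z$ and $h : H \to K$ with
  $p_z k = f h$. The opens $\tv{x_z \cdot k \in U_n \cdot h}$ cover $H$ and are natural
  in~$H$. Let $R_z$ be the set of triples $(a,b,n)$ such that
  \begin{equation}
    \label{eq:Rz}
    k^*[a] \land h^*[b] \leq \tv{x_z \cdot k \in U_n \cdot h}
    \quad \text{for all admissible $(k,h)$ into $P_z$.}
  \end{equation}
  By Lemma~\ref{lem:key}, $R_z$ covers~$P_z$. Since $S_z \oplus S$ is an oracle for $P_z$,
  Proposition~\ref{prop:subcover} shows that for every $z \in Z$ there is $e$ such that
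  \begin{equation}
    \label{eq:index}
    \Phi_e(S_z \oplus S) \subseteq R_z
    \quad \text{and} \quad
    \text{$\Phi_e(S_z \oplus S)$ covers $P_z$.}
  \end{equation}

  Now let $g : M \to K$ be an arrow and $x$ a section of $X$ over $fg$. We must prove
  \begin{equation}
    \label{eq:goal}
    M \Vdash \some{j, F, a, n} x \in X_{j,F,a} \subseteq U_n.
  \end{equation}
  Take an oracle $S_y$ for $fg$, so that $y = (fg, x, S_y)$ belongs to $Z$, and take $j$
  with $y \in Z_j$. As $Z_j$ is uniform, there is a single $e$ which
  satisfies~\eqref{eq:index} for all $z \in Z_j$. Pulling the cover of $P_y$ back along
  $(\id, g) : M \to P_y$, we see that $M$ is covered by the opens $[a] \land g^*[b]$ with
  $(a,b,n) \in \Phi_e(S_y \oplus S)$. Fix such a triple. There is a finite
  $F \subseteq S_y$ with $(a,b,n) \in \Phi_e(F \oplus S)$. By the definition of
  $X_{j,F,a}$, the open $[a]$ of $M$ forces $x \in X_{j,F,a}$. Hence~\eqref{eq:goal} will
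  follow once we show that the open $[b]$ of $K$ forces $X_{j,F,a} \subseteq U_n$.

  So let $h : H \to K$ be an arrow with $h^*[b] = 1$, and consider a section of
  $X_{j,F,a}$ over $fh$. After passing to a cover of $H$, we may assume that it is
  $x_z \cdot k$, where $z \in Z_j$, $F \subseteq S_z$, and $k : H \to M_z$ is an arrow
  with $p_z k = f h$ and $k^*[a] = 1$. Because~\eqref{eq:index} holds for this $z$ with
  the same~$e$,
  \[
    (a,b,n) \in \Phi_e(F \oplus S) \subseteq \Phi_e(S_z \oplus S) \subseteq R_z.
  \]
  The pair $(k,h)$ is admissible, so~\eqref{eq:Rz} gives
  $H \Vdash x_z \cdot k \in U_n \cdot h$, as required.
\end{proof}

\begin{lem}
  \label{lem:points}
  In $\EE$, for every sequence $(X_j)_j$ of subsets of a set $X$ there is a countable
  $D \subseteq X$ which meets every inhabited~$X_j$.
\end{lem}

\begin{proof}
  Enumerate $\set{j \such \text{$X_j$ is inhabited}}$ by Proposition~\ref{prop:kripke},
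  and use Countable choice to select a point of each listed set.
\end{proof}

\begin{thm}
  \label{thm:metric}
  The sentence ``every metric space is separable'' holds in~$\EE$.
\end{thm}

\begin{proof}
  We argue in~$\EE$. Given a metric space $(X,d)$, take a network $(X_j)_j$ for $X$ and a
  set $D$ as in Lemma~\ref{lem:points}. Let $x \in X$ and $\varepsilon > 0$. Every
  $y \in X$ satisfies $d(x,y) < \varepsilon$ or $d(x,y) > 0$, so $X$ is the union of the
  ball $B(x,\varepsilon)$ and $X \setminus \set{x}$. Some $X_j$ contains $x$ and is
  included in one of these two sets, necessarily in the ball. Since $D$ meets $X_j$, it
  meets the ball.
\end{proof}

\begin{thm}
  \label{thm:decidable}
  The sentence ``every set with decidable equality is countable'' holds in~$\EE$.
\end{thm}

\begin{proof}
  As in~\cite[Thm.~2.5]{BS}, apply the previous theorem to the metric with values $0$
  and~$1$, for which the only dense subset is the whole space.
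\end{proof}

\begin{cor}
  \label{cor:consistent}
  If $\mathsf{ZF}$ is consistent, then so is $\IZF$ extended with Dependent choice,
  Brouwer's continuity principle, Bar induction, the fan principle, and the sentences of
  Theorems~\ref{thm:metric} and~\ref{thm:decidable}.
\end{cor}

\begin{proof}
  A contradiction in this theory would be forced by the one-point locale. This would be a
  contradiction in the ambient theory, which is interpreted in $\mathsf{ZFC}$ by
  Proposition~\ref{prop:principles}.
\end{proof}

Two principles of function realizability are missing from the corollary. One is Markov's
principle, and the other is \emph{Function choice}, which states that every total relation
on $\BB$ has a choice map. Neither can be added. For Markov's principle this follows
from~\cite[Prop.~2.6]{BS}, while for Function choice we adapt Myhill's argument that
Kripke's schema conflicts with continuous choice of functions~\cite{Myh}.

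\begin{prop}
  \label{prop:sharp}
  $\IZF$ proves: if every set with decidable equality is countable, then Markov's
  principle and Function choice are both false.
\end{prop}

\begin{proof}
  By diagonalization $\BB$ is not countable, so it suffices to derive from either
  principle that $\BB$ has decidable equality. For a truth value $p$, an enumeration of
  $\set{0 \such p}$ yields $\beta \in \BB$ with $p \liff \some{n} \beta(n) = 1$. Under
  Markov's principle every truth value is therefore $\lnot\lnot$-stable, and excluded
  middle follows.

  Under Function choice there is $G : \BB \to \BB$ such that $\alpha$ is the zero sequence
  $\mathbf{0}$ if and only if $\some{n} G(\alpha)(n) = 1$. Take $n$ with
  $G(\mathbf{0})(n) = 1$. Then $\alpha = \mathbf{0}$ is equivalent to the decidable
  statement $G(\alpha)(n) = 1$. Apply this to the pointwise distance of two sequences.
\end{proof}

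\section{Regular spaces are separable in the sheaf model}

Bauer and Swan extend their schema to synthetic topology~\cite[Thms.~3.3 and~3.4]{BS}.
There a subset is \emph{intrinsically open} when the truth value of each membership in it
lies in the set $\Sigma$ of truth values of the form $\some{n} \beta(n) = 1$, and a set is
\emph{intrinsically discrete} when its singletons are intrinsically open. These extensions
cannot hold as sentences in any non-trivial model.

\begin{prop}
  \label{prop:no-T0}
  $\IZF$ refutes each of the following: every intrinsically discrete set is countable;
  every set whose intrinsic topology is $T_0$ has a countable dense subset; every
  Hausdorff space is separable.
\end{prop}

\begin{proof}
  The first statement implies that subsets of $\NN$ are countable, hence that every truth
  value lies in~$\Sigma$. But then $\BB$ is intrinsically discrete, and so countable. The
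  second statement implies the first. For the third, give $\BB$ the topology in which all
  subsets are open. It is Hausdorff, as it refines the metric topology, and its only dense
  subset is~$\BB$.
\end{proof}

There is another intrinsic topology for which the generalization does hold. Following
Penon~\cite{Pen}, call $U \subseteq X$ \emph{Penon open} when
\[
  \all{x \in U} \all{y \in X} y \in U \lor \lnot (y = x).
\]
These subsets form a topology on any set~$X$.

\begin{thm}
  \label{thm:penon}
  The following sentence holds in $\EE$: every set $X$ has a countable subset which meets
  all inhabited Penon open subsets of $X$, and every family of Penon open subsets of $X$
  has a countable subfamily with the same union.
\end{thm}

\begin{proof}
  We argue in~$\EE$. Let $(X_j)_j$ be a network for~$X$. If $U$ is Penon open and
  $x \in U$, then $X = U \cup (X \setminus \set{x})$, and therefore
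  $x \in X_j \subseteq U$ for some~$j$. So the set $D$ of Lemma~\ref{lem:points}
  meets~$U$. Given a family $\mathcal{U}$ of Penon open sets, enumerate
  $\set{j \such \some{U \in \mathcal{U}} X_j \subseteq U}$ by
  Proposition~\ref{prop:kripke}, and for each listed $j$ choose a member of $\mathcal{U}$
  which includes~$X_j$. The chosen sets have the same union as~$\mathcal{U}$.
\end{proof}

A topological space $X$ is \emph{regular} when for every open $U$ and $x \in U$ there are
disjoint open sets $V$ and $V'$ with $x \in V$ and $U \cup V' = X$. Every topology defined
by a family of real-valued pseudometrics is regular, however large the family. Examples
are arbitrary products of metric spaces, and vector spaces topologized by real-valued
seminorms.

\begin{thm}
  \label{thm:regular}
  The sentence ``every regular space is separable and Lindel\"of'' holds in~$\EE$.
  Moreover, in $\EE$ every set has one countable subset which is dense in all regular
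  topologies on it.
\end{thm}

\begin{proof}
  With $x$, $U$, $V$ and $V'$ as in the definition, each $y \in X$ lies in $U$ or in $V'$,
  and in the latter case $\lnot (y = x)$. So the open sets of a regular topology are Penon
  open, and Theorem~\ref{thm:penon} applies.
\end{proof}

The sentences of Theorems~\ref{thm:penon} and~\ref{thm:regular} may thus be added to the
theory of Corollary~\ref{cor:consistent}.

\section{Conclusion}

Neither layer of the model would suffice alone. Realizability toposes over classical sets
validate Markov's principle, so Proposition~\ref{prop:sharp} rules them out. Non-trivial
Grothendieck toposes over classical sets fail for reasons of size. The constant sheaf on a
cardinal $\kappa$ has decidable equality, and an enumeration of it over a non-initial
object $Y$ yields a sequence of disjoint families of subobjects of $Y$ with at least
$\kappa$ non-zero members in all. For large $\kappa$ this is impossible for every $Y$ in a
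generating set. In our model the sheaves supply enumerations of subsets of $\NN$, while
realizability ensures that a sequence of subsets is enough to refine all countable covers
of any given set.

Having sentences in place of schemata means that they may be used inside proofs, on spaces
built from arbitrary parameters. In the theory of Corollary~\ref{cor:consistent} one may
delete the word ``separable'' from the hypotheses of any theorem about metric spaces.
Likewise, the axiom of choice holds there for all index sets with decidable equality,
since each element of such a set has a least index in an enumeration.

\end{document}
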